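\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Why Are Good-For-Games Rabin Automata B\"uchi-Type?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{good-for-games} (GFG) automaton can make its nondeterministic choices while reading its input, without losing any word of its language. Boker, Kupferman, and Skrzypczak proved that GFG automata are \emph{type}. Their main result states that if a GFG Rabin automaton has an equivalent GFG B\"uchi automaton, then it has one on a substructure, and on the very same structure if it is tight.

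We give a short proof. The B\"uchi condition is the one that works for deterministic automata: a state is accepting if it lies on no rejecting cycle. For tight automata, correctness follows from one pumping argument and the observation that a maximal rejecting cycle lifts to a cycle of the strategy. For the substructure statement, it suffices to keep as few transitions as possible. Here the proof uses neither tightness nor finite-state strategies. We also obtain short proofs of the companion results, on the co-B\"uchi and weak conditions. All the typeness proofs start from the definitions and invoke no external theorem.
\end{abstract}

\section{Introduction}

A nondeterministic automaton may base its choices on the entire input word. In games and in synthesis, the word is revealed one letter at a time, and such choices cannot be made. \emph{Good-for-games} (GFG) automata~\cite{HP06}, also called history-deterministic, are those that do not suffer from this restriction: a single strategy, which sees only the prefix read so far, produces an accepting run on every word in the language.

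We begin with what is known about their power. For the usual acceptance conditions, GFG automata recognize the same languages as deterministic ones~\cite{KSV06,NW98}. They need not, however, contain an equivalent deterministic automaton~\cite{BKKS13}. GFG co-B\"uchi automata can be exponentially smaller than deterministic ones~\cite{KS15}. GFG B\"uchi automata can be smaller too~\cite{CPT26}, although at most quadratically~\cite{KS15}.

\emph{Typeness} asks whether an acceptance condition can be simplified without touching the states and transitions, whenever the language permits it. Krishnan, Puri, and Brayton~\cite{KPB94}, building on Landweber~\cite{Lan69}, showed that deterministic Rabin automata are B\"uchi-type. The typeness of deterministic automata is by now well understood in terms of their cycles~\cite{CCF21,CM24}. For nondeterministic automata, typeness fails~\cite{KMM06}.

Boker, Kupferman, and Skrzypczak~\cite{BKS17} showed that it holds for GFG automata, once redundant transitions are removed. Their main result, and the hardest one, is that tight GFG Rabin automata are B\"uchi-type \cite[Theorem~5.2]{BKS17}.\footnote{Statement numbers refer to the arXiv version of~\cite{BKS17}.} Their proof first edits the Rabin pairs so as to make the automaton \emph{strongly tight}. It then studies the \emph{exclusive} accepting cycles of a finite-state strategy, in three lemmas that rely on the determinizability of GFG B\"uchi automata. To reach arbitrary GFG automata, they take a finite-state strategy, which exists by~\cite{BKKS13}, and merge its memories until the automaton is tight. We know of no other proof.

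Our proof leaves the Rabin pairs alone. It uses only the fact that a union of rejecting sets is rejecting, so that the maximal rejecting cycles, which we call \emph{zones}, are disjoint. We declare the states outside the zones accepting. All that has to be shown is that some strategy never stays in a zone forever on a word of the language. Landweber's pumping argument shows that a strategy cannot, from every history in a zone, be able both to tour the zone and to make progress toward acceptance within it. In a tight automaton the strategy can always tour the zone, and the theorem follows. In an automaton with as few transitions as possible, we reset the strategy to a history from which one of the two is impossible. An impossible tour would make a transition redundant, and the theorem follows again. Thus strong tightness, exclusive cycles, and determinization disappear from the proof, and for the substructure statement so do finite-state strategies and tightening.

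Several ingredients are borrowed. The pumping argument is due to~\cite{Lan69}, and for deterministic automata our B\"uchi condition is that of~\cite{KPB94}. Maximal rejecting cycles appear in the alternating cycle decomposition of~\cite{CCF21}. Lemma~\ref{lem:residual} is standard~\cite{KS15,BKS17}. Following a cycle of the automaton by moving between memories of the same state is an idea from \cite[Lemma~5.5 and Theorem~6.1]{BKS17}, and our resets are related to the redirection of memories in \cite[Lemma~2.4]{BKS17}. Our contribution is to carry out these two operations on whole zones, which makes the finer analysis unnecessary.

Section~\ref{sec:prelim} contains the definitions and three elementary facts. Section~\ref{sec:streett} treats the easier case of Streett automata. Section~\ref{sec:rabin}, which can be read independently of it, proves the main theorem. Section~\ref{sec:weak} derives weak typeness, and Section~\ref{sec:cons} lists consequences.

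\section{Preliminaries}
\label{sec:prelim}

\subsection{Automata}

We follow the definitions of~\cite{BKS17}. An automaton $\A=\tuple{\Sigma,Q,Q_0,\delta,\alpha}$ has an alphabet $\Sigma$, a finite set $Q$ of states, initial states $Q_0\subseteq Q$, a transition function $\delta\colon Q\times\Sigma\to 2^Q$, and an acceptance condition $\alpha$. Its \emph{structure} consists of everything but $\alpha$, and deleting transitions gives a \emph{substructure}. A run $r$ is accepting if the set $\inf(r)$ of states that it visits infinitely often is accepting. A set $S\subseteq Q$ is accepting
\begin{itemize}
\item for a \emph{B\"uchi} condition $\alpha\subseteq Q$, if $S\cap\alpha\neq\emptyset$;
\item for a \emph{co-B\"uchi} condition $\alpha\subseteq Q$, if $S\cap\alpha=\emptyset$;
\item for a \emph{Rabin} condition, if some pair $\tuple{E,F}\in\alpha$ has $S\cap E=\emptyset$ and $S\cap F\neq\emptyset$;
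\item for a \emph{Streett} condition, if every pair $\tuple{E,F}\in\alpha$ has $S\cap E=\emptyset$ or $S\cap F\neq\emptyset$.
\end{itemize}
Other sets and runs are \emph{rejecting}. B\"uchi and co-B\"uchi conditions are special cases of both Rabin and Streett conditions. A B\"uchi condition is \emph{weak} if it is a union of strongly connected components (SCCs) of $\A$. Its complement is then a co-B\"uchi condition with the same accepting runs. We write NBW, NCW, NRW, NSW, and NWW for nondeterministic B\"uchi, co-B\"uchi, Rabin, Streett, and weak automata, and DBW for deterministic B\"uchi automata.

The language $\lang(\A)$ consists of the words in $\Sigma^\omega$ that have an accepting run, and $\A^q$ is $\A$ with $q$ as its only initial state. For $x\in\Sigma^*$ and $L\subseteq\Sigma^\omega$, let $x^{-1}L=\{w\mid xw\in L\}$. For $W\subseteq\Sigma^*$, the \emph{limit} $\lim W$ is the set of infinite words with infinitely many prefixes in $W$.

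A \emph{cycle} is the set of states visited by a closed path of positive length; so $\inf(r)$ is always a cycle. A run $r$ is \emph{trapped} in $K\subseteq Q$ if $\inf(r)\subseteq K$. Let $R^-$ be the union of all rejecting cycles. The \emph{rejecting zones} are the SCCs of the subgraph induced by $R^-$. Every cycle contained in $R^-$ lies in a single zone. Hence a run is trapped in a rejecting zone iff it visits $Q\setminus R^-$ finitely often, and all rejecting runs are trapped in this way. The set $R^+$ and the \emph{accepting zones} are defined likewise from the accepting cycles.

\begin{lemma}
\label{lem:zones}
The rejecting zones of an NRW are rejecting cycles. The accepting zones of an NSW are accepting cycles.
\end{lemma}

\begin{proof}
A rejecting zone is strongly connected, and is the union of the rejecting cycles that meet it. Under a Rabin condition, a union of rejecting sets is rejecting: if the union avoids $E$ and meets $F$, then so does one of the sets. The Streett case is dual.
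\end{proof}

\subsection{Good-For-Games Automata}

A \emph{strategy} for $\A$ is a function $g\colon\Sigma^*\to Q$ with $g(\epsilon)\in Q_0$ and $g(ua)\in\delta(g(u),a)$ for all $u\in\Sigma^*$ and $a\in\Sigma$. It \emph{uses} the transitions $\tuple{g(u),a,g(ua)}$. Applying $g$ to the prefixes of $w\in\Sigma^\omega$ gives a run $g(w)$. The strategy is a \emph{witness} if $g(w)$ is accepting for all $w\in\lang(\A)$, and $\A$ is \emph{GFG} if it has a witness. A language is \emph{GFG-NBW-realizable} if some GFG-NBW recognizes it, and similarly for the other classes.

\begin{lemma}
\label{lem:limit}
A GFG-NBW-realizable language is a limit, and so is the complement of a GFG-NCW-realizable language.
\end{lemma}

\begin{proof}
Take an automaton for the language, with condition $\alpha$ and witness $g$. A word $w$ is in the language iff $g(w)$ is accepting. So $W=\{u\mid g(u)\in\alpha\}$ works in both cases.
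\end{proof}

\begin{lemma}
\label{lem:residual}
If $g$ is a witness for $\A$, then $\lang(\A^{g(x)})=x^{-1}\lang(\A)$ for all $x\in\Sigma^*$.
\end{lemma}

\begin{proof}
An accepting run from $g(x)$ on $w$ can be preceded by the run of $g$ on $x$. Conversely, if $xw\in\lang(\A)$, then a tail of $g(xw)$ is an accepting run from $g(x)$ on $w$.
\end{proof}

The automaton is \emph{weakly tight} with respect to a witness $g$ if $g$ uses all its transitions. Deleting the transitions that $g$ does not use makes it so, and preserves the language and the witness.

A \emph{finite-state} strategy is given by a finite set $M$ of \emph{memories}, an initial memory, an update function $\rho\colon M\times\Sigma\to M$, and a map $\tau\colon M\to Q$. Writing $\rho(u)$ for the memory reached on $u$, we have $g(u)=\tau(\rho(u))$. We call $m$ a memory \emph{of} the state $\tau(m)$, and write $\A_g$ for the graph of $\rho$ on $M$. Unreachable memories are discarded, so $\tau$ maps paths of $\A_g$ to paths of $\A$.

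The automaton is \emph{tight} with respect to a finite-state witness $g$ if it is weakly tight and the following holds: for all distinct memories $m,m'$ of the same state, there is a nonempty set of paths from $m$ to $m'$ in $\A_g$ whose $\tau$-images together visit a rejecting set of states. In the terminology of~\cite{BKS17}, no memory is replaceable by another. The automaton is \emph{tight} if it is tight with respect to some witness.

\section{Co-B\"uchi Typeness for GFG-NSWs}
\label{sec:streett}

For Streett automata, weak tightness suffices. The following is \cite[Theorem~4.1]{BKS17}. The pumping step is similar to the one there, but we handle a whole zone at once.

\begin{theorem}
\label{thm:streett}
Let $\A$ be a GFG-NSW that is weakly tight with respect to $g$ and whose language $L$ is GFG-NCW-realizable. Then the structure of $\A$ with the co-B\"uchi condition $Q\setminus R^+$ is a GFG-NCW for $L$, with witness $g$.
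\end{theorem}

\begin{proof}
The new condition accepts exactly the runs that are trapped in an accepting zone, and these include all the accepting runs of $\A$. So it suffices to show that a word with a run trapped in an accepting zone $K$ belongs to $L$. Suppose it does not. Then some word $w\notin\lang(\A^q)$ labels an infinite path $\pi$ inside $K$ from a state $q$. By weak tightness, $q=g(x)$ for some $x$. By Lemma~\ref{lem:limit}, $\Sigma^\omega\setminus L=\lim W$ for some $W$.

Every transition $\tuple{p,a,p'}$ is used by $g$, so Lemma~\ref{lem:residual} gives $\lang(\A^{p'})=a^{-1}\lang(\A^p)$. Hence, if $y$ labels a path from $q$ to $q$, then $\lang(\A^q)=(xy)^{-1}L$, and so $xyw\in\lim W$. We can therefore read $x$, reach $q$, and repeat the following forever: follow $\pi$ for at least one step, until the word read so far is in $W$; then return to $q$ inside $K$, visiting all of $K$. The resulting word is in $\lim W$, so it is not in $L$. Yet the resulting run $r$ has $\inf(r)=K$, and is accepting by Lemma~\ref{lem:zones}.
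\end{proof}

\section{B\"uchi Typeness for GFG-NRWs}
\label{sec:rabin}

We turn to the main result, in its two forms. The first is \cite[Theorem~5.2]{BKS17}. The second is obtained there by combining the first with the existence of finite-state witnesses and with tightening; we prove it directly.

\begin{theorem}
\label{thm:tight}
A tight GFG-NRW whose language is GFG-NBW-realizable has an equivalent GFG-NBW on the same structure.
\end{theorem}

\begin{theorem}
\label{thm:sub}
A GFG-NRW whose language is GFG-NBW-realizable has an equivalent GFG-NBW on a substructure.
\end{theorem}

Throughout this section, $\A$ is a GFG-NRW with a witness $g$ and a GFG-NBW-realizable language $L$. By Lemma~\ref{lem:limit}, we can write $L=\lim W$. A \emph{zone} means a rejecting zone.

Let $\B$ be the structure of $\A$ with the B\"uchi condition $Q\setminus R^-$. A run is accepting in $\B$ iff it is not trapped in a zone. Such a run is accepting in $\A$, so $\lang(\B)\subseteq L$. Say that a strategy $f$ \emph{escapes} a set $K$ of states if there is no $w\in L$ for which $f(w)$ is trapped in $K$. If $f$ escapes every zone, then $\lang(\B)=L$ and $f$ is a witness for $\B$. Our task is thus to find such a strategy.

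For a set $K$ of states and a word $x$ with $g(x)\in K$, consider the extensions of $x$ along which $g$ stays in $K$:
\[
T_K(x)=\{xv\mid v\in\Sigma^*\text{ and } g(xv')\in K\text{ for every prefix $v'$ of $v$}\}.
\]

\begin{lemma}
\label{lem:pump}
Let $K$ be a rejecting cycle that meets the image of $g$. Then there is a word $x$ with $g(x)\in K$ such that $g(T_K(x))\neq K$ or $T_K(x)\cap W$ is finite.
\end{lemma}

\begin{proof}
Otherwise, every $x$ with $g(x)\in K$ can be extended, with $g$ staying in $K$, to reach any given state of $K$, and also to a longer word in $W$. Start from any such $x$ and repeat the following forever: reach the states of $K$ one after the other, and then a longer word in $W$. The resulting word $w$ is in $\lim W=L$. But $\inf(g(w))=K$, so $g(w)$ is rejecting.
\end{proof}

\begin{lemma}
\label{lem:lift}
Let $g$ be finite-state, let $\A$ be weakly tight with respect to $g$, and let $K$ be a rejecting cycle. If every two memories of the same state of $K$ are connected, in both directions, by paths inside $\tau^{-1}(K)$, then $g$ escapes $K$.
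\end{lemma}

\begin{proof}
Every transition inside $K$ is the image of a transition of $\A_g$. So every state of $K$ has a memory, and we can follow any path of $K$ in $\tau^{-1}(K)$, moving between memories of the same state when needed. Hence $\tau^{-1}(K)$ is strongly connected.

Suppose that $uw\in L$, and that $g(uw)$ stays in $K$ from the moment $u$ has been read. Take any $x$ with $g(x)\in K$. By strong connectivity, $g(T_K(x))=K$, and some $y\in T_K(x)$ has $\rho(y)=\rho(u)$. The run $g(yw)$ continues after $y$ as $g(uw)$ does after $u$. Thus $yw\in L=\lim W$, and almost all prefixes of $yw$ are in $T_K(x)$. So $T_K(x)\cap W$ is infinite, contradicting Lemma~\ref{lem:pump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $\A$ be tight with respect to $g$, and let $m\neq m'$ be memories of a state $q$ in a zone $K$. Tightness gives a set of paths from $m$ to $m'$ and a set of paths from $m'$ to $m$, each with a rejecting image. Together, these paths form a cycle of $\A_g$. Its image is a cycle through $q$, and is rejecting as the union of two rejecting sets. So the image lies in $K$, and the paths lie in $\tau^{-1}(K)$. By Lemmas~\ref{lem:zones} and~\ref{lem:lift}, $g$ escapes every zone.
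\end{proof}

In the next proof, $g$ is an arbitrary function, and Lemma~\ref{lem:lift} is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Choose the witness $g$ so that it uses as few transitions as possible, and delete the other transitions. Call the result $\A$ again. Now \emph{every} witness uses all the transitions of $\A$. In particular, the image of $g$ meets every zone $K$. Let $x_K$ be the word that Lemma~\ref{lem:pump} gives for $K$, and put $T_K=T_K(x_K)$ and $S_K=g(T_K)$. Thus $\emptyset\neq S_K\subseteq K$, and $S_K\neq K$ or $T_K\cap W$ is finite.

We define a strategy $f$ that follows $g$, except that in a state of $S_K$ it pretends that its history is in $T_K$. Consider a word $y$. If $g(y)\in S_K$ and $y\notin T_K$ for some zone $K$, let $\widehat y$ be a word in $T_K$ with $g(\widehat y)=g(y)$; we call this a \emph{reset}. Otherwise, let $\widehat y=y$. Define
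\[
h(\epsilon)=\widehat\epsilon,\qquad h(ua)=\widehat{h(u)a},\qquad f(u)=g(h(u)).
\]
Since $f(\epsilon)=g(\epsilon)$ and $f(ua)=g(h(u)a)$, the function $f$ is a strategy. By Lemma~\ref{lem:residual}, $\widehat y^{\,-1}L=y^{-1}L$, so by induction $h(u)^{-1}L=u^{-1}L$. Moreover, $f(u)\in S_K$ implies $h(u)\in T_K$, and $T_K$ is closed under extensions that keep $g$ in $K$. Hence,
\begin{equation}
\text{if $f(u)\in S_K$ and $f(ua)\in K$, then $h(ua)=h(u)a\in T_K$, and so $f(ua)\in S_K$.}
\tag{$*$}
\end{equation}

We first show that $f$ is a witness for $\A$. Runs that are not trapped in a zone are accepting, so consider $w\in L$ with $f(w)$ trapped in a zone $K$. A reset in $K$ occurs only at a state of $S_K$, and by $(*)$ no further reset occurs while the run stays in $K$. So there are finitely many resets, and we can write $w=uw'$ with $h(uv)=h(u)v$ for all prefixes $v$ of $w'$. The word $z=h(u)w'$ is in $L$, and the runs $f(w)$ and $g(z)$ have a common tail. Hence $f(w)$ is accepting.

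Being a witness, $f$ uses all the transitions. By $(*)$, then, no transition leads from $S_K$ to $K\setminus S_K$. As $K$ is strongly connected, $S_K=K$, and so $T_K\cap W$ is finite, for every zone $K$. Now take $w$ and $z$ as above. Since $f(w)$ is trapped in $K=S_K$, it follows from $(*)$ that almost all prefixes of $z$ are in $T_K$. Thus $z\notin\lim W=L$, a contradiction. So no such $w$ exists, and $f$ escapes every zone.
\end{proof}

\begin{example}
We illustrate resets on the automaton of \cite[Example~2.1]{BKS17}, which accepts the words over $\{a,b\}$ with infinitely many $b$'s. Its states are $q_0$, $q_1$, and the initial state $q_2$. The $a$-transitions lead from every state to $q_1$, and from $q_1$ to $q_2$. The $b$-transitions lead from $q_0$ and $q_1$ to $q_0$, and from $q_2$ to itself. A cycle is rejecting if it contains $q_1$ but not $q_0$, so the only zone is $K=\{q_1,q_2\}$.

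Let $g$ be the witness that, reading $a$ in $q_1$, moves to $q_2$ exactly when the previous state was $q_0$. It uses every transition, yet it is trapped in $K$ on $b^\omega$. We have $T_K(a)=a^+$ and $g(T_K(a))=\{q_1\}\neq K$. Resetting into $a^+$ gives a witness that does not use $\tuple{q_1,a,q_2}$. Without this transition, the only zone is $\{q_1\}$, and $\{q_0,q_2\}$ is an equivalent B\"uchi condition.
\end{example}

\section{Weak Typeness for GFG Automata}
\label{sec:weak}

Applying the two constructions one after the other gives \cite[Theorem~6.1 and Corollary~6.2]{BKS17}.

\begin{theorem}
Let $\A$ be a GFG-NRW or a GFG-NSW whose language is GFG-NWW-realizable. Then $\A$ has an equivalent GFG-NWW on a substructure, and on the same structure if $\A$ is tight.
\end{theorem}

\begin{proof}
The language is both GFG-NBW-realizable and GFG-NCW-realizable.

Let $\A$ be a GFG-NRW. Section~\ref{sec:rabin} gives an equivalent weakly tight GFG-NBW on a substructure, and on the same structure if $\A$ is tight. Apply Theorem~\ref{thm:streett} to it. In a B\"uchi automaton, an SCC that contains an accepting cycle is itself an accepting cycle. So $R^+$ is a union of SCCs, and the resulting condition is weak.

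Let $\A$ be a GFG-NSW. After deleting unused transitions, Theorem~\ref{thm:streett} gives an equivalent GFG-NCW $\C$. As $\C$ is also a GFG-NRW, the substructure statement follows from the previous case. If $\A$ is tight with respect to $g$, then $\C$ has the structure of $\A$ and the witness $g$. As $\C$ is a co-B\"uchi automaton, its rejecting zones are SCCs. By the tightness of $\A$, two distinct memories of a state lie on a common cycle of $\A_g$, and the image of this cycle lies in one SCC. So Lemma~\ref{lem:lift} applies to $\C$ and each of its rejecting zones. The states outside these zones therefore form an equivalent weak condition, with witness $g$.
\end{proof}

\section{Consequences}
\label{sec:cons}

By~\cite{KS15}, a GFG-NBW with $n$ states has an equivalent DBW with $O(n^2)$ states. Theorem~\ref{thm:sub} extends this bound to GFG-NRWs whose language is recognized by a DBW, as in \cite[Corollary~5.6]{BKS17}. In addition, the B\"uchi condition of~\cite{BKS17} is defined through the cycles of a strategy, whereas ours is read off the automaton. This makes it easy to compute.

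\begin{corollary}
Given a tight GFG-NRW whose language is GFG-NBW-realizable, an equivalent GFG-NBW on the same structure can be computed in polynomial time, without knowing a witness.
\end{corollary}

\begin{proof}
We compute $R^-$ by the usual decomposition into SCCs. Take an SCC $C$ of the current graph that contains a transition. If $C$ is rejecting, add it to $R^-$ and delete it. Otherwise, $C$ avoids $E$ and meets $F$ for some pair $\tuple{E,F}$. No rejecting cycle inside $C$ then meets $F$, and we delete $C\cap F$. After at most $|Q|$ rounds, no cycle is left.
\end{proof}

\end{document}
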